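\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\crn}{cr}

\title{Nearly neighbourly families of convex polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is proved that, for large $k$, a nearly neighbourly family of convex polygons with at most $k$ sides each has at most $104k$ members. Families with $4k-8$ members exist for every $k\ge3$. Thus the maximum cardinality grows linearly with $k$, whereas the classical estimate of Perles gives only $2^k$.
\end{abstract}

\section{Introduction}

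Two convex polygons in $\R^2$ are \emph{nearly neighbourly} if they lie on opposite sides of a line which contains a side of each of them. The polygons need not touch. A family is \emph{nearly neighbourly} if every two of its members are. We write $f(k)$ for the largest cardinality of a nearly neighbourly family of convex polygons with at most $k$ sides each.

Our aim is to determine the order of magnitude of $f(k)$.

\begin{theorem}\label{main}
For every $k\ge3$ we have $f(k)\ge4k-8$. For every sufficiently large $k$ we have $f(k)\le104k$.
\end{theorem}

The upper bound follows from a statement about common tangents of arbitrary convex bodies (Theorem~\ref{tangents}). The best constant is not determined here.

The definition extends to $d$-dimensional polytopes in $\R^d$, with facets and hyperplanes in place of sides and lines. The subject goes back to Bagemihl's problem on touching tetrahedra \cite{Bagemihl}. Bounds in terms of the number of facets, and nearly neighbourly families in particular, were studied by Zaks \cite{Zaks79,Zaks88}. The standard estimate comes from a counting argument of Perles \cite{Perles} (see also \cite{AZ}): a nearly neighbourly family of polytopes with at most $k$ facets each has at most $2^k$ members. For simplices, where $k=d+1$, this is correct up to a factor smaller than $2$ when $d\ge4$. Indeed, Grytczuk, Kisielewicz and Przes{\l}awski \cite{GKP} recently constructed $9\cdot2^{d-3}$ pairwise neighbourly simplices, while the upper bound was lowered to $2^{d+1}-2$ in \cite{KP}. The planar problem, especially for quadrilaterals, was taken up by Simon \cite{Simon}. We are not aware of an earlier linear upper bound for $f(k)$. We have not seen the full text of \cite{Simon}, and the elementary lower bound may well be known.

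The proof has two parts. Lines that contain sides of a fixed proportion of all the polygons are removed by Perles' argument. In the plane this costs only a factor $4$, in place of $2^k$, because almost every polygon has sides on at most two such lines. The remaining lines are handled by incidence estimates. This part follows the proofs of the weak Dirac conjecture by Beck \cite{Beck} and by Szemer\'edi and Trotter \cite{ST}, and it uses the crossing number method of Sz\'ekely \cite{Szekely}. Explicit constants for the weak Dirac conjecture were obtained from crossing numbers by Payne and Wood \cite{PW}.

We first fix the setting. A \emph{body} is a compact convex subset of $\R^2$ with non-empty interior, and a \emph{tangent} is a supporting line. A \emph{tangent system} is a finite family $\K$ of pairwise disjoint bodies together with a finite set $L(K)$ of tangents of $K$ for each $K\in\K$. For a line $\ell$ we put
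\[
m(\ell)=|\{K\in\K\colon \ell\in L(K)\}|,
\qquad\text{and we set}\qquad
\sigma(\K)=\sum_{K\in\K}|L(K)|=\sum_\ell m(\ell).
\]
The system is \emph{complete} if every two distinct members $K,K'$ lie on opposite sides of some line in $L(K)\cap L(K')$.

\begin{proposition}\label{reduction}
If there is a nearly neighbourly family of $n$ convex polygons with $s$ sides in total, then there is a complete tangent system $\K$ with $|\K|=n$ and $\sigma(\K)=s$.
\end{proposition}

\begin{proof}
Choose a point in the relative interior of every side of every polygon, so that all the chosen points are distinct. Let $K_P$ be the convex hull of the points chosen for $P$, and let $L(K_P)$ consist of the lines spanned by the sides of $P$. Each of these lines supports $K_P$ and meets it only in the corresponding chosen point. Hence $K_P$ has at least three extreme points, so it is a body, and all its points other than the chosen ones lie in the interior of $P$. The interior of $P$ is disjoint from every other polygon of the family. Therefore the bodies $K_P$ are pairwise disjoint. Completeness follows from $K_P\subset P$.
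\end{proof}

\section{Common tangents. Dual curves}\label{dual}

A common tangent of two disjoint bodies is \emph{outer} if they lie on the same side of it, and \emph{inner} otherwise. The next fact is well known.

\begin{lemma}\label{four}
Two disjoint bodies have at most two outer and at most two inner common tangents.
\end{lemma}

\begin{proof}
Let a line $\lambda$ strictly separate the bodies $K$ and $K'$, and let $Z$ be the convex hull of $K\cup K'$. The line $\lambda$ meets the boundary of $Z$ in exactly two points. An outer tangent supports $Z$ and contains a segment joining $K$ to $K'$. One of the two points lies in the relative interior of this segment, and $Z$ has only one tangent there. So there are at most two outer tangents.

An inner tangent is determined by a unit vector $u$ such that
\[
\max_{x\in K}\langle x,u\rangle=\min_{x\in K'}\langle x,u\rangle .
\]
Such a $u$ is an outer normal of a tangent of $K-K'$ passing through the origin. Since the origin lies outside the body $K-K'$, there are exactly two such tangents.
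\end{proof}

A family of \emph{pseudo-parabolas} is a finite family $\Gamma$ of graphs of continuous functions $\R\to\R$, any two of which have at most two common points and cross at each of them. The \emph{degree} $\deg z$ of a point $z$ is the number of curves of $\Gamma$ passing through it. We denote by $X(\Gamma)$ the sum of $|\gamma\cap\gamma'|$ over all unordered pairs of distinct curves. Clearly, $X(\Gamma)\le|\Gamma|^2$.

\begin{proposition}\label{curves}
For every tangent system with $n$ members there is a family $\Gamma$ of $2n$ pseudo-parabolas with $X(\Gamma)\le2n^2$, and there are distinct points $z_\ell$, one for each line with $m(\ell)>0$, such that $\deg z_\ell\ge m(\ell)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{four}, we may choose coordinates so that no two members have a vertical common tangent. Put $u_\theta=(\cos\theta,\sin\theta)$. Every line has a unique equation $\langle x,u_\theta\rangle=c$ with $0\le\theta<\pi$. Let $z_\ell=(\theta,c)$. With a member $K$ we associate the functions
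\[
g_K^+(\theta)=\max_{x\in K}\langle x,u_\theta\rangle,
\qquad
g_K^-(\theta)=\min_{x\in K}\langle x,u_\theta\rangle,
\qquad 0\le\theta\le\pi,
\]
extended continuously to $\R$ by constants. Let $\Gamma$ consist of their graphs. A line $\ell$ is tangent to $K$ exactly when $z_\ell$ lies on one of the two graphs of $K$. Thus $\deg z_\ell\ge m(\ell)$.

We have $g_K^+>g_K^-$. By the choice of coordinates, graphs of distinct members $K,K'$ meet only over $(0,\pi)$. Their common points correspond to outer tangents if the superscripts agree, and to inner tangents otherwise. By Lemma~\ref{four}, any two graphs meet at most twice, and $X(\Gamma)\le4\binom n2\le2n^2$.

It remains to see that the graphs cross where they meet. Let $h_K$ be the support function of $K$. Each of the functions $h_K(u)-h_{K'}(u)$ and $h_K(u)+h_{K'}(-u)$ has at most two zeros on the unit circle. Each takes values of opposite signs at the two normals of a line strictly separating $K$ and $K'$. Hence each changes sign at all its zeros.
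\end{proof}

\section{Points of large degree}\label{incidences}

Let $G$ be a simple graph with $v$ vertices and $e$ edges, and let $\crn(G)$ be its crossing number. We shall use three known results.
\begin{description}
\item[(A)] For every $0<p\le1$ one has $\crn(G)\ge e/p^2-3v/p^3$ (see the proof of the crossing lemma in \cite{AZ}).
\item[(B)] If $e\ge7v>0$, then $\crn(G)\ge e^3/(29v^2)$ (Ackerman \cite{Ackerman}).
\item[(C)] Any $N$ pseudo-parabolas can be cut at $O(N^{5/3})$ places in total so that any two of the resulting arcs have at most one common point (Tamaki and Tokuyama \cite{TT}).
\end{description}
All constants implied by the symbol $O$ are absolute.

Our graphs will be drawn along the curves of $\Gamma$, with no vertex inside an edge. Several edges may pass through one crossing point. A small perturbation shows that the crossing number is at most the number of crossings, counted separately for each pair of edges.

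The first estimate is a special case of a theorem of Pach and Sharir \cite{PS}. We include a proof with explicit constants.

\begin{lemma}\label{rich}
Let $\Gamma$ be a family of $N$ pseudo-parabolas and let $r\ge81$ be real. The number $t$ of points of degree at least $r$ satisfies
\[
t\le\frac{4N}{r}+\frac{2000N^2}{r^{5/2}}.
\]
\end{lemma}

\begin{proof}
Let $S$ be the set of these points. We may assume that $t>4N/r$. Join every two points of $S$ that are consecutive on a curve by the arc of that curve between them. Let $w(y,z)$ be the number of arcs joining $y$ and $z$, and put $\mu=\sqrt r/2$.

Fix $z\in S$. Let $d(z)$ be the number of curves through $z$ on which $z$ has both a predecessor and a successor in $S$. We claim that
\begin{equation}\label{weight}
\sum_{y\ne z}\min\{w(y,z),\mu\}\ge\min\{d(z),r\}.
\end{equation}
No two curves share three points, so the $d(z)$ pairs (predecessor, successor) are distinct. They form a simple bipartite graph in which a vertex $y$ lies on at most $w(y,z)$ edges. Let $h$ be the number of its vertices lying on more than $\mu$ edges. If $h\ge4\mu$, then the left-hand side of \eqref{weight} is at least $4\mu^2=r$. Otherwise, at most $h^2/4\le\mu h$ edges join two of these $h$ vertices, and every other edge has an end which lies on at most $\mu$ edges. The left-hand side is then at least $\mu h+(d(z)-\mu h)=d(z)$. This proves the claim.

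Each curve has at most one first and one last point in $S$. Therefore
\begin{equation}\label{sumd}
\sum_{z\in S}\min\{d(z),r\}\ge rt-2N\ge rt/2 .
\end{equation}
Independently for each pair $\{y,z\}$, keep at most one of the arcs joining $y$ and $z$, each of them with probability $1/\max\{w(y,z),\mu\}$. We obtain a random simple graph $G$ on $S$ in which $\{y,z\}$ is an edge with probability $\min\{w(y,z),\mu\}/\mu$. By \eqref{weight} and \eqref{sumd}, its expected number of edges is at least $rt/(4\mu)=t\sqrt r/2$. Two given arcs are both kept with probability at most $\mu^{-2}$, so
\[
\E\crn(G)\le X(\Gamma)/\mu^2\le4N^2/r .
\]
Apply (A) with $p=9/\sqrt r$ and take expectations:
\[
\frac{4N^2}{r}\ge\frac{tr^{3/2}}{162}-\frac{tr^{3/2}}{243}=\frac{tr^{3/2}}{486}.
\]
Hence $t\le1944N^2/r^{5/2}$.
\end{proof}

Lemma~\ref{rich} would suffice for a linear bound on $f(k)$. The next estimate makes the constant reasonable. We write $x_+=\max\{x,0\}$.

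\begin{lemma}\label{excess}
Let $\Gamma$ be a family of $N$ pseudo-parabolas and let $\rho\ge7$. Then
\[
\sum_z(\deg z-\rho)_+\le\frac{116}{27}\cdot\frac{X(\Gamma)}{\rho^2}+O(N^{5/3}).
\]
\end{lemma}

\begin{proof}
Let $S$ be the set of points of degree greater than $\rho$. We may assume that $v=|S|>0$. Cut the curves as in (C), and join the points of $S$ that are consecutive on one of the resulting arcs. This gives a simple graph $G$ with $\crn(G)\le X(\Gamma)$ and with
\[
e\ge\sum_{z\in S}\deg z-O(N^{5/3})
\]
edges. So the sum to be estimated is at most $e-\rho v+O(N^{5/3})$. If $e<7v$, then $e-\rho v<0$. Otherwise we use (B) together with the inequality $x-\rho\le4x^3/(27\rho^2)$, which holds for all $x\ge0$. For $x=e/v$ it gives
\[
e-\rho v\le\frac{4}{27\rho^2}\cdot\frac{e^3}{v^2}\le\frac{4\cdot29}{27\rho^2}X(\Gamma).\qedhere
\]
\end{proof}

\begin{proposition}\label{moment}
Let $\K$ be a tangent system with $n$ members, and suppose that $m(\ell)\le M$ for every line $\ell$. Then
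\[
\sum_\ell m(\ell)^2\le26\,\sigma(\K)+0.992\,n^2+16nM+O(n^{5/3}).
\]
\end{proposition}

\begin{proof}
Let $t_r$ be the number of lines with $m(\ell)\ge r$. Proposition~\ref{curves} and Lemmas~\ref{rich} and~\ref{excess} yield
\begin{align}
t_r&\le\frac{8n}{r}+\frac{8000n^2}{r^{5/2}} &&(r\ge81),\label{tr}\\
\sum_\ell(m(\ell)-\rho)_+&\le\frac{232}{27}\cdot\frac{n^2}{\rho^2}+O(n^{5/3}) &&(\rho\ge7).\label{ex}
\end{align}
Put $R=10^{16}$. For $0\le m<R$ we have
\[
m^2\le26m+26(m-26)_++(m-26)_+^2,
\qquad
(m-26)_+^2=2\int_{26}^R(m-\rho)_+\,d\rho .
\]
Summing over the lines with $m(\ell)<R$ and using \eqref{ex}, we get
\begin{equation}\label{low}
\begin{split}
\sum_{m(\ell)<R}m(\ell)^2
&\le26\,\sigma(\K)+\frac{232}{27}\Bigl(\frac1{26}+\frac2{26}\Bigr)n^2+O(n^{5/3})\\
&=26\,\sigma(\K)+\frac{116}{117}\,n^2+O(n^{5/3}).
\end{split}
\end{equation}
If there are lines with $m(\ell)\ge R$, then $M\ge R$. In that case \eqref{tr} and the bound $\sum_{r>R}r^{-3/2}\le2/\sqrt R$ give
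\begin{equation}\label{high}
\sum_{m(\ell)\ge R}m(\ell)^2\le R^2t_R+\sum_{R<r\le M}2r\,t_r\le16nM+\frac{40000\,n^2}{\sqrt R}.
\end{equation}
It remains to add \eqref{low} and \eqref{high}, and to note that $116/117+0.0004<0.992$.
\end{proof}

\section{An upper bound for the cardinality of a nearly neighbourly family}

Proposition~\ref{moment} is useful only when $M$ is small compared with $n$. Perles' argument reduces the general case to this one.

\begin{theorem}\label{tangents}
There is $n_0$ such that every complete tangent system $\K$ with $n\ge n_0$ members satisfies
\[
\sigma(\K)\ge\frac{n^2}{104}.
\]
\end{theorem}

\begin{proof}
Put $\varepsilon=10^{-5}$, and call a line \emph{heavy} if $m(\ell)>\varepsilon n$. By \eqref{tr}, for large $n$ the number of heavy lines is at most
\[
8\varepsilon^{-1}+8000\,\varepsilon^{-5/2}n^{-1/2}\le10^6 .
\]
Let $j(K)$ be the number of heavy lines in $L(K)$. Given three lines and a side of each, at most one member of $\K$ is tangent to all three from the given sides. Indeed, two such members would have three outer tangents, contrary to Lemma~\ref{four}. Consequently, $j(K)\ge3$ for at most $8\binom{10^6}{3}=O(1)$ members. We discard them.

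For every heavy line choose one of its two sides, uniformly and independently. Say that a remaining member $K$ \emph{passes} if it lies on the chosen side of every heavy line in $L(K)$. This happens with probability $2^{-j(K)}$. A member that passes is retained with probability $2^{j(K)-2}$, which is at most $1$. Thus each member that was not discarded is retained with probability exactly $1/4$.

Let $\K'$ be the tangent system formed by the retained members, with the heavy lines deleted from their sets $L(K)$. Write $n'=|\K'|$, and let $m'(\ell)$ be the multiplicities of lines in $\K'$. Then $m'(\ell)\le\varepsilon n$ for all $\ell$, and
\begin{equation}\label{expect}
\E\,n'^2\ge(\E\,n')^2=\frac{n^2}{16}-O(n),
\qquad
\E\,\sigma(\K')\le\frac{\sigma(\K)}4 .
\end{equation}

The system $\K'$ is complete. Indeed, two retained members $K,K'$ lie on opposite sides of some line in the original set $L(K)\cap L(K')$. This line is not heavy, because both members passed.

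Suppose that, of the $m'(\ell)$ members of $\K'$ whose sets contain $\ell$, exactly $a$ lie on one side of $\ell$ and $b$ on the other. Then $\ell$ accounts for $ab\le m'(\ell)^2/4$ pairs. By completeness,
\[
\sum_\ell m'(\ell)^2\ge4\binom{n'}2=2n'^2-2n' .
\]
Compare this with Proposition~\ref{moment}, applied to $\K'$ with $M=\varepsilon n$. Since $n'\le n$, we obtain
\[
1.008\,n'^2\le26\,\sigma(\K')+16\varepsilon n^2+O(n^{5/3}).
\]
Taking expectations and using \eqref{expect}, we arrive at
\[
6.5\,\sigma(\K)\ge(0.063-0.00016)\,n^2-O(n^{5/3}).
\]
For large $n$ the right-hand side exceeds $0.0625\,n^2=n^2/16$. Since $6.5\cdot16=104$, the theorem follows.
\end{proof}

Now take a nearly neighbourly family of $n\ge n_0$ convex polygons with at most $k$ sides each. Proposition~\ref{reduction} and Theorem~\ref{tangents} give $nk\ge n^2/104$. Hence
\[
f(k)\le\max\{n_0,104k\}
\]
for every $k$, which proves the upper bound in Theorem~\ref{main}.

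\begin{remark}
Only the total number of sides enters the argument. In a nearly neighbourly family of $n\ge n_0$ convex polygons, even the average number of sides is at least $n/104$.
\end{remark}

\section{Families with $4k-8$ members}

\begin{example}\label{example}
Let $k\ge3$ and $q=k-2$. For $1\le i\le q$, let $D_i$ be the disc with centre $(6^i,6^i)$ and radius $6^i$. It is tangent to both coordinate axes. The discs are pairwise disjoint, because $\sqrt2\,(x-1)>x+1$ for $x\ge6$. For each pair $\{i,j\}$ choose an inner common tangent $\ell_{ij}=\ell_{ji}$ of $D_i$ and $D_j$. Let $P_i$ be the intersection of the triangle
\[
x\ge0,\qquad y\ge0,\qquad x+y\le(2+\sqrt2)\,6^i
\]
with the $q-1$ half-planes that contain $D_i$ and are bounded by the lines $\ell_{ij}$, $j\ne i$. Then $P_i$ is a convex polygon with at most $q+2=k$ sides.

Every line in this description is tangent to $D_i$, and its point of tangency lies in the interior of each different half-plane supporting $D_i$. Hence every one of these lines contains a side of $P_i$. In particular, $P_i$ has a side on each axis, and $\ell_{ij}$ shows that $P_i$ and $P_j$ are nearly neighbourly.

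Take the images of $P_1,\dots,P_q$ under the four maps $(x,y)\mapsto(\pm x,\pm y)$. Two images in the same quadrant are nearly neighbourly by the above. Two images in different quadrants are separated by an axis, which contains a side of each. We have obtained a nearly neighbourly family with $4q=4k-8$ members.
\end{example}

This completes the proof of Theorem~\ref{main}.

\section{Concluding remarks}

Theorem~\ref{tangents} is an analogue of the weak Dirac theorem for convex bodies. If one inner common tangent is selected for each pair among $n\ge n_0$ disjoint bodies, then some body receives at least $n/104$ distinct lines from the pairs containing it.

Our constant is the product $4\cdot26$. The first factor cannot be avoided when the heavy lines are removed: in Example~\ref{example}, a subfamily in which no two members are separated by an axis contains at most a quarter of the family. The second factor comes from the crossing number inequality (B), and we do not expect it to be sharp. We leave open whether $f(k)/k$ tends to $4$.

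\end{document}
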